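# Lines of descent in a finite population on sequence space: a maximum principle with frequency-dependent selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Moran model for $N$ binary sequences of length $L$ with two-way mutation, a general fitness function that decreases with the fraction of deleterious sites, and fittest-type-wins selection. We determine its equilibrium when $L\to\infty$ and $(\log N)/L\to c$. The mean fitness, the type of the population and the type of the common ancestor obey a maximum principle: the ancestor maximises fitness minus mutational loss among the types that a population of size $N$ can sustain. This extends the maximum principle of Hermisson, Redner, Wagner and Baake to finite populations and to frequency-dependent selection. As applications, we identify the critical population size for the deterministic theory, show that fittest-type-wins selection acts only through its effective branching rate, and exhibit thresholds at which the mean fitness jumps.

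**MSC 2020.** Primary: 60K35, 92D15. Secondary: 60J27, 60F10.

**Keywords.** Moran model, frequency-dependent selection, ancestral type distribution, maximum principle, error threshold, Muller's ratchet

## 1. Introduction

A population in mutation–selection balance has two type distributions: that of the individuals alive at present, and that of their distant ancestors. For two types, both are well understood, largely thanks to the *ancestral selection graph* of Krone and Neuhauser [13]; see [8, 14, 18]. Baake, Esercito and Hummel [2] carried this theory over to finite populations with *fittest-type-wins* (FTW) selection, a frequency-dependent scheme that includes dominance. Their closing discussion gives numerical evidence that the error threshold persists under FTW selection, compares schemes with equal *effective branching rate*, and leaves rigorous results on these matters open.

The original setting of the error threshold is sequence space [7]. For infinite populations and frequency-independent selection, the equilibrium is described by the *maximum principle* of Hermisson, Redner, Wagner and Baake [11]; see also [1, 3]. For long sequences, the mean fitness is the maximum of fitness minus a mutational loss function, and the maximiser is the ancestral type. However, this type typically has a frequency that is exponentially small in the sequence length $L$. A finite population need not contain it, and the principle does not say what happens then.

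Finite populations have been approached from several sides. Building on [15], Cerf [4] located the error threshold for the sharp peak landscape; see [5] for extensions. There, single mutations have effects of order one, and the critical population size is linear in $L$. When fitness is spread over many sites, the obstacle is Muller's ratchet [10], and the relevant quantity is $\log N$. For additive fitness, cutting off the deterministic equation at one individual [16, 19] leads to the heuristic *dynamic mutation–selection balance* of Goyal et al. [9]. Jain [12] studies the ratchet under epistasis without back mutation. Champagnat, Méléard, Mirrahimi and Tran [6] recently derived Hamilton–Jacobi equations with such a cutoff from branching populations. None of these works gives the stationary distribution or the ancestral type of a finite population on a general landscape.

In this paper, we determine both in the limit $L\to\infty$ with $(\log N)/L\to c>0$. We allow any strictly decreasing Lipschitz fitness function, and hence epistasis of either sign, together with FTW selection of all orders. The answer is again a maximum principle, now with an explicit constraint. To our knowledge, it is new for finite $c$ even without FTW selection, and new with FTW selection even for $c=\infty$.

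There are two main difficulties. First, the constrained problem may have several local maxima, and rare transitions between them decide the equilibrium. A limit theorem on bounded time intervals therefore does not suffice. Second, when the constraint is active, the ancestors belong to a class whose size is subexponential in $L$, so that no law of large numbers on the exponential scale applies to them. We deal with both difficulties by applying the generator to ratios of linear functionals of the population.

Section 2 introduces the model, states the results and explains the intuition behind them. Section 3 collects details of the model. The lower and upper bounds on the mean fitness are proved in Sections 4 and 5. Section 6 treats the ancestral line and completes the proof of the main theorem, and Section 7 contains the example of a jump.

## 2. Main results

The population consists of $N$ individuals. Each carries a sequence of $L$ sites in state $0$ (*fit*) or $1$ (*unfit*). Its *type* is the fraction $x\in\mathbb X:=\{0,1/L,\dots,1\}$ of unfit sites. Three kinds of events occur in continuous time.

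1. *Mutation.* Every site mutates at rate $u/L$. The new state is $0$ with probability $\nu_0\in(0,1)$ and $1$ with probability $\nu_1=1-\nu_0$. Thus an individual moves from $x$ to $x\pm1/L$ at rate $u^\pm(x)$, where
$$u^+(x):=u\nu_1(1-x),\qquad u^-(x):=u\nu_0x .$$
2. *Reproduction.* An individual of type $x$ reproduces at rate $1+w(x)$. The offspring inherits the type and replaces a uniformly chosen individual.
3. *FTW selection.* For $m\geq1$, every individual is hit at rate $s_m\ge0$ by an event of order $m$. Then $m$ individuals are drawn uniformly with replacement, and the first one with the smallest type wins. An offspring of the winner replaces the individual that was hit, provided the winner's type is strictly smaller.

For $L=1$ and $w=0$, the type frequencies are those of the FTW model of [2]. We assume throughout that $w:[0,1]\to[0,\infty)$ is Lipschitz continuous and strictly decreasing, and that the *effective branching rate* satisfies
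$$b:=\sum_{m\geq1}ms_m<u\nu_1 .$$
The case $b=0$ is included. All these parameters are fixed, while
$$L\to\infty,\qquad N=N_L,\qquad \frac{\log N}{L}\to c\in(0,\infty].$$

The types form an irreducible finite Markov chain, and *we always consider its stationary version*. Let $\mu_t$ be the empirical type distribution at time $t$, let $F_t(x):=\mu_t([0,x])$, and let $\bar w_t:=\mu_t(w)$ be the mean fitness. Almost surely, exactly one individual alive at time $t$ has descendants at all later times. This is the *common ancestor*, and $A_t$ denotes its type. The pair $(A_t,\mu_t)$ is stationary, and we omit $t$ when it plays no role.

### 2.1. Net fitness and the cost of an ancestor

For $x\in[0,1]$ and $p\ge0$, set
$$H(x,p):=u^+(x)(e^{-p}-1)+u^-(x)(e^{p}-1),\qquad g(x):=-\inf_{p\geq0}H(x,p).$$
On $[0,\nu_1]$, $g=(\sqrt{u^+}-\sqrt{u^-})^2$ is the *mutational loss function* of [11], which decreases from $u\nu_1$ to $0$. On $[\nu_1,1]$, $g$ vanishes. Let $x_b\in(0,\nu_1]$ solve $g(x_b)=b$, and define the *net fitness*
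$$\rho(x):=w(x)-\big(g(x)-b\big)^+ .$$
Write $\hat x_\lambda:=w^{-1}(\lambda)$. If $\rho(y)\le\lambda<w(y)$, let $p_\lambda(y)$ be the smallest positive solution $p$ of
$$w(y)+b+H(y,p)=\lambda. \tag{2.1}$$
This is a quadratic equation in $e^{-p}$.

We call $x$ a *record* if $\rho(x)\geq\rho(y)$ for all $y\ge x$. The *cost* of a record is
$$D(x):=\int_x^{\hat x_{\rho(x)}}p_{\rho(x)}(y)\,dy. \tag{2.2}$$
For $c\in[0,\infty]$, the set of *sustainable* types and its best net fitness are
$$S_c:=\{x \text{ is a record}: D(x)\leq c\},\qquad \Lambda(c):=\max_{x\in S_c}\rho(x). \tag{2.3}$$

**Lemma 2.1.** *The records form a compact set, on which $D$ is continuous. The function $\Lambda$ is non-decreasing and right-continuous, with $\Lambda(0)=w(x_b)$ and $\Lambda(c)=\max\rho$ for large $c$.*

In particular, $\Lambda$ is continuous at $c=\infty$ and at all but countably many finite $c$.

### 2.2. The maximum principle

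**Theorem 2.2** (Maximum principle for finite populations). *We have*
$$\Lambda(c-)\leq\liminf_{L\to\infty}\mathbb E[\bar w]\le\limsup_{L\to\infty}\mathbb E[\bar w]\leq\Lambda(c). \tag{2.4}$$
*If $\Lambda$ is continuous at $c$, then the following hold.*

1. *The mean fitness $\bar w$ converges to $\Lambda(c)$, and $\mu$ converges weakly to the point mass at $\hat x:=\hat x_{\Lambda(c)}$, both in probability.*
2. *The distance between the ancestral type $A$ and the set of maximisers in (2.3) tends to $0$ in probability.*
3. *If the maximiser $x^*$ is unique, then for every $\eta>0$ and all sufficiently small $\delta>0$,*
$$\mathbb P\Big(\Big|\tfrac1L\log F(x^*+\delta)+D(x^*)\Big|>\eta\Big)\to0 .$$

The proof is completed in Section 6. Let us explain why the result is plausible. Suppose that the ancestors have type $x<x_b$. Lines that stay near $x$ reproduce at the excess rate $w(x)$ and lose $g(x)$ to mutation. They also gain $b$ from FTW events, because they are rare and fitter than almost everybody else. Their growth rate is thus $\lambda=\rho(x)$. In equilibrium this equals the mean fitness, so the bulk of the population sits at $\hat x_\lambda$. Moreover, $x$ has to be a record, since otherwise less fit descendants would outgrow the ancestors.

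Between $x$ and $\hat x_\lambda$, let neighbouring classes differ in frequency by a factor $e^p$. Balancing mutation and selection gives (2.1), the stationary Hamilton–Jacobi equation known for $b=0$ from the deterministic theory [17]. The ancestors therefore have frequency $e^{-LD(x)}$, and there is room for them if $Ne^{-LD(x)}\geq1$.

The theorem says that the population finds the *best* type that passes this test, even if unsustainable types lie in between. It also says that no oscillating behaviour achieves more. It makes no claim about the time needed to reach equilibrium.

### 2.3. Applications

**The critical population size.** For $b=0$, $\max\rho$ is the mean fitness of an infinite population according to [11]. Set
$$c^*:=\min\{D(x):\rho(x)=\max\rho\}.$$

**Corollary 2.3.** *If $c>c^*$, then $\bar w\to\max\rho$ in probability. If $c<c^*$, then $\limsup\mathbb E[\bar w]<\max\rho$.*

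*Proof.* By (2.3), $\Lambda(c)=\max\rho$ if and only if $c\geq c^*$. Now apply Theorem 2.2. ∎

This is the analogue, for general landscapes, of Haigh's criterion [10] that compares $N$ with $e^{U/s}$. As a consistency check, take $b=0$, freeze the mutation rates at $u^+=U(1-\epsilon)$ and $u^-=U\epsilon$, and let each mutation cost $s$. Then (2.2) evaluates to
$$LD=\frac Us\Big(1-2\epsilon-\sqrt{\epsilon(1-\epsilon)}\,\log\frac{1-\epsilon}{\epsilon}\Big).$$
For $\epsilon=0$, this is Haigh's exponent. For small $\epsilon$, the equation $LD=\log N$ agrees to leading order with the matching condition of [9].

**The effective branching rate.** For two types, it is observed in [2] that, at fixed $b$, selective events of higher order are less effective. On sequence space this effect disappears, as is immediate from (2.1)–(2.3).

**Corollary 2.4.** *The limits in Theorem 2.2 depend on $(s_m)_{m\ge1}$ only through $b$. For every $c>0$, the limiting mean fitness is at least $w(x_b)$. In particular, the mutation load vanishes as $b\uparrow u\nu_1$.*

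**Jumps of the mean fitness.** The infinite-population value $\max\rho$ depends continuously on $u$ and $w$, even at an error threshold. The constrained maximum can be discontinuous.

**Proposition 2.5.** *Let $b=0$ and $w(x)=1-x+u(1-x/\delta)^+$. If $\delta>0$ is small enough, then $\Lambda$ has a jump at some $c\in(0,\infty)$.*

## 3. Details of the model

### 3.1. The cost function

*Proof of Lemma 2.1.* Let $y>0$ and $\rho(y)\leq\lambda<w(y)$. Then $g(y)>b$ and $\lambda-w(y)-b\in[-g(y),0)$. The strictly convex function $H(y,\cdot)$ vanishes at $0$ and attains its minimum $-g(y)$ at
$$p^\circ(y):=\tfrac12\log\big(u^+(y)/u^-(y)\big).$$
Hence $p_\lambda(y)$ exists and lies in $(0,p^\circ(y)]$. By the formula for the root, it is jointly continuous in $(\lambda,y)$, and it extends continuously to $\lambda=w(y)$ when $y\le x_b$. If $\rho(y)<\lambda$, the root is simple, and these statements also hold at $y=0$.

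Since $p^\circ$ is integrable on $(0,\nu_1]$, dominated convergence shows that $D$ is continuous on the closed set of records. The records with $D=0$ are the points of $[x_b,1]$. The remaining claims follow by compactness. ∎

For $w(1)<\lambda\leq\max\rho$, let $x_\lambda:=\max\{x:\rho(x)\geq\lambda\}$. This is the largest, and hence the cheapest, record with value $\lambda$. As $\lambda'\uparrow\lambda$, the points $x_{\lambda'}$ decrease strictly to $x_\lambda$. Continuity of $D$ therefore gives
$$\Lambda(c-)=\sup\{\lambda: x_\lambda>0,\ D(x_\lambda)<c\}. \tag{3.1}$$

### 3.2. The generator

We write $C$ for constants that depend neither on $L$ nor on the state of the population. Error terms $o(1)$ are uniform in the state. An event holds *with exponential probability* (w.e.p.) if its complement has probability at most $e^{-aL}$ for some $a>0$ and all large $L$.

Let $x_i$ be the type of individual $i$. An offspring of $i$ replaces $j\neq i$ at rate
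$$q_{ij}=\frac{1+w(x_i)+\varpi(x_i)\mathbf 1_{\{x_j>x_i\}}}{N},\qquad \varpi(x):=\sum_m s_m\frac{(1-F(x-))^m-(1-F(x))^m}{F(x)-F(x-)} .$$
By the mean value theorem, $\sum_m ms_m(1-F(x))^{m-1}\leq\varpi(x)\leq b$. In particular, $q_{ij}\leq C/N$.

Through FTW events, an individual of type $x$ gives birth and dies at the rates
$$\beta(x):=\varpi(x)(1-F(x)),\qquad d(x):=\sum_ms_m\big(1-(1-F(x-))^m\big)\le bF(x).$$
Put $n:=\beta-d$ and $\omega(y):=by+\sum_mms_m(1-(1-y)^m)$. The function $\omega$ is concave and non-decreasing on $[0,1]$, with $\omega(0+)=0$. We have
$$|\beta(x)-b|+d(x)\leq\omega(F(x)),\qquad \max\{-b,\,b-\omega(F(x))\}\leq n(x)\leq b(1-F(x)). \tag{3.2}$$
The total birth and death rates $q_{i\bullet}:=\sum_{j\ne i}q_{ij}$ and $q_{\bullet i}:=\sum_{j\neq i}q_{ji}$ satisfy $q_{i\bullet}-q_{\bullet i}=w(x_i)-\bar w+n(x_i)$.

Let $Mf(x):=\sum_\pm u^\pm(x)\big(f(x\pm1/L)-f(x)\big)$, and let $\mathcal A$ be the generator of the population. Then
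$$\mathcal A\,\mu(f)=\mu\big(Mf+(w-\bar w+n)f\big). \tag{3.3}$$
If $f=e^{-LG}$ with $G\in C^1[0,1]$, then
$$Mf(x)=\big(H(x,G'(x))+o(1)\big)f(x), \tag{3.4}$$
uniformly in $x$ and uniformly for $G$ in compact subsets of $C^1[0,1]$.

For a function $Z$ of the state, let $\Delta Z$ be its increment in a transition, and let $|\mathcal A|Z$ be the sum over all transitions of the rate times $|\Delta Z|$. If $f>0$ and the ratios $f(x\pm1/L)/f(x)$ are bounded uniformly in $L$, then
$$|\Delta\mu(f)|\leq\frac{\max f}{N},\qquad|\mathcal A|\,\mu(f)\leq C\mu(f). \tag{3.5}$$

Finally, we need a form of Fisher's fundamental theorem. Let $\sigma^2:=\mu((w-\bar w)^2)$. FTW events can only raise $\bar w$, and $|Mw|\leq C_0/L$ for some $C_0>0$. Hence
$$\mathcal A\bar w\geq\sigma^2-C_0/L,\qquad\text{and so}\qquad\mathbb E[\sigma^2]\leq C_0/L. \tag{3.6}$$
The martingale part of $\bar w_t$ has predictable quadratic variation at most $Ct/N$, and $N$ grows at least exponentially. By Doob's inequality, for fixed $\tau,\kappa>0$ we thus have w.e.p.
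$$\bar w_{t'}\geq\bar w_t+\int_t^{t'}\sigma_s^2\,ds-\frac{C_0(t'-t)}L-\frac\kappa2\qquad\text{for all }0\leq t\leq t'\leq\tau L. \tag{3.7}$$

## 4. Persistence of sustainable types

We compare a functional $Y$ that counts the ancestors with a functional $V$ that counts future load. Their ratio is pushed away from $0$, whatever the mean fitness is. The exponential test function familiar from fixation probabilities turns this into a stationary estimate, so that we need not control return times.

**Proposition 4.1.** *Let $w(1)<\lambda\le\max\rho$ be such that $x_1:=x_\lambda>0$ and $D(x_1)<c$. Then $\liminf\mathbb E[\bar w]\geq\lambda$. Moreover, for all $\delta,\eta>0$, we have $F(x_1+\delta)\geq e^{-L(D(x_1)+\eta)}$ w.e.p.*

*Proof.* Choose $P$ so large that $P\delta>D(x_1)+\eta$ and $H(x,P)\geq\lambda+b$ for all $x\geq x_1$. This is possible because $u^-(x_1)>0$. For $\varepsilon>0$, set
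$$\lambda_2:=\lambda-4\varepsilon,\qquad x_2:=x_{\lambda_2},\qquad\hat x_2:=\hat x_{\lambda_2},\qquad D_2:=D(x_2).$$
If $\varepsilon$ is small enough, there are $c',c''$ and $\theta>0$ with
$$D_2+\theta+P(x_2-x_1)<c'<c''<\min\{c,\,D(x_1)+\eta\}. \tag{4.1}$$
We may decrease $\theta$ later.

*Step 1: the numerator.* Let $k_1:=\lfloor Lx_1\rfloor$ and $J\in\mathbb N$. Define $f$ by $f(0)=1$ and
$$f\big(\tfrac{k+1}L\big)=e^{-a_k}f\big(\tfrac kL\big),\qquad a_k:=P\min\{(k-k_1)^+/J,\,1\}.$$
Then
$$e^{-PL(x-x_1)^+}\leq f(x)\leq Ce^{-PL(x-x_1)^+}. \tag{4.2}$$
Let $x=k/L$. There are three cases.

- If $k\leq k_1$, then $Mf(x)=0$ and $w(x)\geq\lambda$.
- If $k_1<k\leq k_1+J$, then $Mf(x)/f(x)\geq-g(x)-uPe^P/J$ and $w(x)-g(x)+b\geq\rho(x)=\lambda+o(1)$.
- If $k>k_1+J$, then $Mf(x)/f(x)=H(x,P)\geq\lambda+b$.

Fix $J$ with $uPe^P/J<\varepsilon/2$, and put $Y:=\mu(f)$. Since $F((k_1+J)/L)\leq CY$, (3.2) and (3.3) give, for large $L$,
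$$\mathcal AY\geq\big(\lambda-\varepsilon-\omega(CY\wedge1)-\bar w\big)Y. \tag{4.3}$$

*Step 2: the denominator.* Define
$$\varphi(x):=\exp\Big(L\int_{x\vee x_2}^{\hat x_2}p_{\lambda_2}(y)\,dy\Big)\ \text{ for }x\leq\hat x_2,\qquad\varphi(x):=1\ \text{ for }x>\hat x_2,$$
and let $V:=e^{\theta L}+\mu(\varphi)$. Consider $M\varphi+(w+n)\varphi$. On $[x_2+1/L,\hat x_2-1/L]$, it is at most $(\lambda_2+o(1))\varphi$, by (2.1), (3.2) and (3.4). To the right of this interval it is at most $C$, and to the left it is at most $Ce^{LD_2}$. Hence
$$\mathcal AV\leq(\lambda_2+o(1)-\bar w)\mu(\varphi)+C+Ce^{LD_2}F(x_2+1/L).$$

Choose $x_3\in[x_2,\hat x_2]$ with $w(x_3)\leq\lambda_2+\varepsilon$, and with $x_3<\hat x_2$ if $x_2<\hat x_2$. Then
$$0\leq(\lambda_2+\varepsilon-\bar w)e^{\theta L}+Ce^{\theta L}F(x_3).$$
If $x_2<\hat x_2$, we take $\theta<\int_{x_3}^{\hat x_2}p_{\lambda_2}$, so that $e^{\theta L}F(x_3)\leq e^{\theta L}\mu(\varphi)/\varphi(x_3)=o(1)V$. Otherwise $x_3=x_2$. In both cases, adding the last two displays yields
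$$\mathcal AV\leq(\lambda_2+\varepsilon+o(1)-\bar w)V+Ce^{L(D_2+\theta)}F(x_2+1/L). \tag{4.4}$$

*Step 3: the ratio.* Let $R:=Y/V\le1$, $R_1:=e^{-c'L}$ and $R_0:=e^{-c''L}$. By (4.2), $F(x_2+1/L)\leq Ce^{PL(x_2-x_1)}RV$. On $\{R\leq R_1\}$, (4.1) therefore shows that the last term of (4.4) is $o(1)V$ and that $Y=o(1)$. Together with (4.3), this gives
$$\mathcal AY-R\,\mathcal AV\geq(2\varepsilon-o(1))Y\qquad\text{on }\{R\le R_1\}.$$
Now $\Delta R=(\Delta Y-R\,\Delta V)/(V+\Delta V)$, where $V\geq1$ and $|\Delta V|\leq e^{LD_2}/N=o(1)$. Using (3.5), we obtain $|\mathcal A|R\leq CR$ and $|\Delta R|\leq C(1+Re^{LD_2})/N$ in every state. Consequently:

- on $\{R\leq R_1\}$, we have $\mathcal AR\geq(2\varepsilon-o(1))R$ and $|\Delta R|\leq C/N=o(R_0)$;
- on $\{R>R_1\}$, we have $R+\Delta R\geq R_1/2$.

Let $\Psi(R):=-e^{-R/R_0}$. Since $1-e^{-t}\geq t-t^2$ for $|t|\leq1$, we get $\mathcal A\Psi(R)\geq\varepsilon R\Psi'(R)$ on $\{R\leq R_1\}$ for large $L$. On the complement, $\mathcal A\Psi(R)\geq-C\Psi'(R_1/2)$. Stationarity gives $\mathbb E[\mathcal A\Psi(R)]=0$, and hence
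$$\varepsilon\,\mathbb E\big[R\Psi'(R);R\leq R_1\big]\leq C\Psi'(R_1/2).$$
We always have $R\geq e^{-CL}$, and $Y\geq R$. It follows that
$$\mathbb P(Y\leq R_1/4)\leq\mathbb P(R\leq R_1/4)\leq Ce^{CL}\exp\big(-\tfrac14e^{(c''-c')L}\big). \tag{4.5}$$
Since $Y\leq F(x_1+\delta)+Ce^{-P\delta L}$, the second claim of the proposition follows.

*Step 4: the mean fitness.* For $\varepsilon'>0$, let
$$\Phi(Y):=\log\frac Y{Y+\varepsilon'},\qquad Z:=Y\Phi'(Y)=\frac{\varepsilon'}{Y+\varepsilon'} .$$
Choose $\varepsilon'$ so small that $Z\,\omega(CY\wedge1)\leq\varepsilon$ for every value of $Y$. We have $|\Phi''(Y)|\leq Y^{-2}$. On $\{Y>R_1/4\}$, (3.5) and (4.3) thus give
$$\mathcal A\Phi(Y)\geq Z(\lambda-\bar w)-2\varepsilon-\frac C{NR_1}.$$
On the complement, $|\mathcal A\Phi(Y)|\leq Ce^{PL}$, which is negligible by (4.5). By stationarity, $\mathbb E[Z(\lambda-\bar w)]\leq2\varepsilon+o(1)$.

Next, $w(x_1)\geq\lambda$ and (4.2) imply $f\cdot(\lambda-w)\leq C/L$. Therefore
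$$(1-Z)(\lambda-\bar w)=\frac{\mu(f\cdot(\lambda-w))+\mu(f\cdot(w-\bar w))}{Y+\varepsilon'}\leq\frac{C/L+\sigma}{\varepsilon'} .$$
The expectation of the right-hand side tends to $0$ by (3.6). Adding the two bounds gives $\liminf\mathbb E[\bar w]\geq\lambda-2\varepsilon$, and $\varepsilon$ was arbitrarily small. ∎

## 5. Loss of unsustainable types

### 5.1. Small numbers do not help the fittest

We will study weighted averages over the population in which a few individuals may carry almost all the weight. The jumps of such an average are not small. The next lemma shows that their nonlinear effect has a favourable sign, up to a negligible error. It is a relative of the bias of ratio estimators in importance sampling.

Let $\psi=e^{-LG}$, where $G$ ranges over a compact subset of $\{G\in C^1[0,1]:G'>0\}$. Let $\zeta>0$ be non-increasing. Set
$$X:=\frac{\mu(\psi\zeta)}{\mu(\psi)},\qquad\alpha_i:=\frac{\psi(x_i)}{N\mu(\psi)},\qquad\xi_i:=\zeta(x_i)-X,\qquad M^\psi\zeta:=\frac{M(\psi\zeta)-\zeta M\psi}\psi .$$
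Note that $\sum_i\alpha_i=1$, $\sum_i\alpha_i\xi_i=0$ and $\sum_i\alpha_i|\xi_i|\leq2X$.

**Lemma 5.1.** *Uniformly in $G$ and $\zeta$,*
$$\mathcal AX\leq\sum_i\alpha_iM^\psi\zeta(x_i)+\sum_i\alpha_i\xi_i\big(H(x_i,G'(x_i))+w(x_i)+n(x_i)\big)+o(1)X .$$

*Proof.* Label the individuals so that individual $1$ has the smallest type. Then $\alpha_i\leq1/2$ for $i\neq1$.

If $i$ replaces $j$, then
$$\Delta X=\frac{\alpha_i\xi_i-\alpha_j\xi_j}{1+\alpha_i-\alpha_j}=\frac{\alpha_i\xi_i}{1+\alpha_i}-\frac{\alpha_j\xi_j}{1-\alpha_j}+\frac{\alpha_i\alpha_j}{1+\alpha_i-\alpha_j}\Big(\frac{\xi_i}{1+\alpha_i}+\frac{\xi_j}{1-\alpha_j}\Big).$$
The last term is at most
$$\alpha_i\alpha_j\Big(\frac{\xi_i^+}{1-\alpha_j}+\frac{\xi_j^+}{(1-\alpha_j)^2}\Big).$$
Its sum over the pairs with $\alpha_j\leq1/2$ is at most $6X$. If $\alpha_1>1/2$, then $\xi_i\leq\xi_1\leq(1-\alpha_1)\zeta(x_1)\leq2(1-\alpha_1)X$, so the pairs with $j=1$ contribute at most $3X$. As $q_{ij}\leq C/N$, the last term contributes at most $CX/N$ to $\mathcal AX$.

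Now let a mutation of $i$ multiply $\psi(x_i)$ by $\chi$ and change $\zeta(x_i)$ to $\zeta'$. Since $\chi-1$ and $\zeta'-\zeta(x_i)$ never have opposite signs,
$$\Delta X=\frac{\alpha_i\big[(\chi-1)\xi_i+\chi(\zeta'-\zeta(x_i))\big]}{1+(\chi-1)\alpha_i}\leq\frac{\alpha_i(\chi-1)\xi_i}{1+(\chi-1)\alpha_i}+\alpha_i\chi\,(\zeta'-\zeta(x_i)).$$
The two possible factors are $\chi_i^\pm=e^{\mp G'(x_i)}+o(1)$. We use this expression also at the boundary, where the corresponding rate vanishes.

Summing over all transitions and using (3.4), we obtain the asserted bound with the additional term $-\sum_i\alpha_i\xi_ir_i(\alpha_i)$, where
$$r_i(\alpha):=\frac{q_{i\bullet}\,\alpha}{1+\alpha}+\frac{q_{\bullet i}\,\alpha}{1-\alpha}+\sum_\pm u^\pm(x_i)\frac{(\chi_i^\pm-1)^2\alpha}{1+(\chi_i^\pm-1)\alpha}.$$
The function $r_1$ is increasing, and both $\alpha_i$ and $\xi_i$ are non-increasing functions of $x_i$. Chebyshev's sum inequality gives $\sum_i\alpha_i\xi_ir_1(\alpha_i)\geq0$. It remains to show that $r_i(\alpha_i)-r_1(\alpha_i)=o(1)$ uniformly in $i\ne 1$.

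Let $\Omega$ be a common modulus of continuity of $w$, $u^\pm$ and the functions $G'$. By (3.2),
$$|r_i(\alpha_i)-r_1(\alpha_i)|\leq C\alpha_i\big(\Omega(x_i-x_1)+\omega(F(x_i))\big)+o(1).$$
The first product is $o(1)$ because $\alpha_i\leq e^{-L(x_i-x_1)\min G'}$. The second is $o(1)$ because $\alpha_i\leq\min\{1,1/(NF(x_i))\}$. ∎

### 5.2. The profile of the population

Call $K\in[0,1]$ a *barrier* if w.e.p. no individual has a type smaller than $K$. Clearly, $0$ is a barrier. The next result says that a population confined by a barrier must carry the load that corresponds to it.

**Proposition 5.2.** *Let $K$ be a barrier, and let $\max_{[K,1]}\rho<\lambda<w(K)$. Then, for $K\leq x<y<\hat x_\lambda$, we have w.e.p.*
$$F(x)\leq\exp\Big(-L\int_x^yp_\lambda\Big).$$

*Proof.* Fix $\bar y\in(K,\hat x_\lambda)$. On $[K,\bar y]$, the functions
$$p(x):=p_\lambda(x),\qquad v(x):=-\partial_pH(x,p(x))$$
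are continuous and positive, since the root in (2.1) is simple. Extend them continuously to $\mathbb R$ by constants, and set
$$I(x):=\int_K^xp,\qquad T(x):=\int_K^x\frac1v,\qquad\psi:=e^{-LI},\qquad W:=\mu(\psi).$$
One may think of $v$ as the speed at which $\psi$-weighted lines of descent move towards unfit types, and of $T$ as their travel time. Let
$$y_0:=\sup\{y\in[K,\bar y]:W\leq\psi(y)\text{ w.e.p.}\}.$$
The set contains $K$. Since $F(x)\psi(x)\leq W$ and $\bar y$ is arbitrary, it suffices to prove $y_0=\bar y$. Assume instead that $y_0<\bar y$.

We begin with three observations.

- For every $y<y_0$, $\mathbb E[F(y)]$ is exponentially small.
- Let $O_t$ be the indicator that some individual has a type smaller than $K$ at time $t$. By stationarity and Markov's inequality, for every fixed $\tau$, we have w.e.p. $O_0=0$ and $\int_0^{\tau L}O_t\,dt\leq1$.
- Put $\kappa:=(w(\bar y)-\lambda)/4$ and $\tau_0:=\kappa/(2C_0)$. On the event (3.7), $\bar w$ drops by at most $\kappa$ within time $\tau_0L$.

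*Step 1: a moving average.* Choose $\delta>0$ with $5\delta<\tau_0$ and $T(y_0)+4\delta\leq T(\bar y)$. Put
$$\tau:=T(y_0)+3\delta,\qquad y_1:=T^{-1}(T(y_0)+\delta).$$
Let $\Theta(z):=\int_0^z\min\{s^+/\delta,1\}\,ds$ and $\Gamma:=\lambda+u+b$. For $t\in[0,\tau L]$ and $\varepsilon\in(0,1)$, define
$$z=z(t,x):=T(x)-\frac tL,\qquad G_t:=I+\Gamma\,\Theta(z),\qquad\psi_t:=e^{-LG_t},\qquad\zeta_t:=e^{L\varepsilon\Theta(-z)} .$$
Lemma 5.1 applies to $X_t:=\mu_t(\psi_t\zeta_t)/\mu_t(\psi_t)$. Adding the time derivative and using (3.4), we find
$$(\partial_t+\mathcal A)X_t\leq\sum_i\alpha_i\zeta_t(x_i)E(x_i)+\sum_i\alpha_i\xi_i\gamma(x_i)+o(1)X_t,$$
with the bounded functions
$$E:=\varepsilon\Theta'(-z)+H\big(x,G_t'+\varepsilon\Theta'(-z)/v\big)-H(x,G_t'),\qquad\gamma:=\Gamma\Theta'(z)+H(x,G_t')+w+n-\lambda .$$
Here $G_t'=p+\Gamma\Theta'(z)/v$.

Let $F_t^*:=\mu_t(\{z\leq\delta\})$, and consider an occupied type $x\geq K$. If $z\leq\delta$, then $x\leq\bar y$, so that (2.1) holds at $x$. We distinguish three regions.

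- If $z<0$, then $G_t'=p$. By the definition of $v$, the first-order terms in $E$ cancel, so $E\leq C\varepsilon^2$. Also $\gamma=n-b\in[-\omega(F_t^*),0]$.
- If $0\leq z\leq\delta$, then $E=0$. Convexity gives $H(x,G_t')\geq H(x,p)-\Gamma\Theta'(z)$, so $\gamma\geq n-b\geq-\omega(F^*_t)$.
- If $z>\delta$, then $E=0$ and $\gamma\geq\Gamma-u-b-\lambda=0$.

In the last two regions, $\zeta_t$ takes its minimal value $1$, and hence $\xi_i\leq0$. So $\xi_i\gamma(x_i)\leq|\xi_i|\,\omega(F_t^*)$ whenever $x_i\geq K$. We conclude that
$$(\partial_t+\mathcal A)X_t\leq a_tX_t,\qquad a_t:=C\varepsilon^2+2\omega(F_t^*)+CO_t+o(1),$$
where $C$ does not depend on $\varepsilon$. Thus $X_t\exp(-\int_0^ta_s\,ds)$ is a supermartingale. If $O_0=0$, then $X_0=1$. Markov's inequality now shows that w.e.p.
$$X_{\tau L}\leq\exp\Big(C\varepsilon^2L+2\int_0^{\tau L}\omega(F^*_t)\,dt\Big). \tag{5.1}$$

*Step 2: states with low mean fitness.* We claim that w.e.p.
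$$\bar w\leq\lambda+2\kappa\quad\text{implies}\quad W\leq2\psi(y_1). \tag{5.2}$$
By stationarity, it is enough to prove this at time $\tau L$. Suppose that $\bar w_{\tau L}\leq\lambda+2\kappa$ and that (3.7) holds.

For $t\leq(\tau-\tau_0)L$, we have $F_t^*\leq F_t(T^{-1}(T(y_0)-\delta))$. The integral of this quantity over $[0,\tau L]$ is at most $1$ w.e.p. For later $t$, we have $\bar w_t\leq\lambda+3\kappa=w(\bar y)-\kappa$, and hence $F_t^*\leq F_t(\bar y)\leq\sigma_t^2/\kappa^2$. Moreover, $\int_0^{\tau L}\sigma_t^2\,dt\leq C$ by (3.7).

Altogether, $\int_0^{\tau L}F_t^*\,dt\leq C$. By Jensen's inequality, the integral in (5.1) is at most $\tau L\,\omega(C/(\tau L))=o(L)$. If $\varepsilon$ is chosen small enough, we obtain $X_{\tau L}\leq e^{\varepsilon\delta L/2}$.

For $x\leq y_1$, we have $z(\tau L,x)\leq-2\delta$, so that $\zeta_{\tau L}(x)\geq e^{\varepsilon\delta L}$ and $\psi_{\tau L}(x)=\psi(x)$. These types therefore carry at most half of the weight. At time $\tau L$, it follows that
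$$\mu(\psi\mathbf 1_{[0,y_1]})\leq\mu(\psi_{\tau L}\mathbf 1_{(y_1,1]})\leq\psi(y_1).$$
Since also $\mu(\psi\mathbf 1_{(y_1,1]})\leq\psi(y_1)$, this proves (5.2).

*Step 3: all states.* By (2.1) and (3.2)–(3.5), there is $C_1>0$ such that
$$\mathcal AW\leq C_1W,\qquad\mathcal AW\leq\big(\lambda+o(1)-\bar w+C_1O\big)W+C_1\psi(\bar y). \tag{5.3}$$
Choose $\tau_1\in(0,\tau_0)$ with $(C_1+1)\tau_1<(I(y_1)-I(y_0))/2$, and let $t_1:=\tau_1L$. All the following statements hold outside an event of exponentially small probability.

If $\bar w_0\leq\lambda+2\kappa$, then (5.2), the first bound in (5.3) and Markov's inequality give
$$W_{t_1}\leq e^{(C_1+1)t_1}W_0\leq2e^{-L(I(y_0)+I(y_1))/2}.$$

If $\bar w_0>\lambda+2\kappa$, then $\bar w_t\geq\lambda+\kappa$ on $[0,t_1]$. Define
$$U_t:=\exp\int_0^t\Big(\min\{\bar w_s,\lambda+\kappa\}-\lambda-\frac\kappa2-C_1O_s\Big)ds\ \leq\ e^{\kappa t/2}.$$
By (5.3), $U_tW_t-C_1\psi(\bar y)\int_0^tU_s\,ds$ is a supermartingale. In the present case, $U_{t_1}\geq e^{\kappa t_1/2-C_1}$. Markov's inequality and the definition of $y_0$ thus give, for any fixed $\eta>0$,
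$$W_{t_1}\leq e^{\eta L}\big(W_0e^{-\kappa t_1/2}+\psi(\bar y)\big)\leq e^{2\eta L}\big(\psi(y_0)e^{-\kappa t_1/2}+\psi(\bar y)\big).$$

Taking $\eta$ small, we find $y_2\in(y_0,\bar y]$ such that $W_{t_1}\leq\psi(y_2)$ w.e.p., covering both cases. By stationarity, this contradicts the definition of $y_0$. ∎

### 5.3. The last barrier

Let $K^*$ be the supremum of all barriers, and set $\lambda^*:=\max_{[K^*,1]}\rho$.

**Proposition 5.3.** *For $K^*\leq x<y<\hat x_{\lambda^*}$ and $\eta>0$, we have w.e.p.*
$$F(x)\leq\exp\Big(\eta L-L\int_x^yp_{\lambda^*}\Big). \tag{5.4}$$
*Every $x\geq K^*$ with $\rho(x)=\lambda^*$ belongs to $S_c$. In particular, $\lambda^*\leq\Lambda(c)$.*

*Proof.* If $\hat x_{\lambda^*}=K^*$, then (5.4) is vacuous. Otherwise $\lambda^*<w(K^*)$. Take barriers $K_j\to K^*$ and numbers $\lambda_j\downarrow\lambda^*$ with $\lambda_j>\max_{[K_j,1]}\rho$. Proposition 5.2 applies for large $j$, and dominated convergence gives (5.4).

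Suppose that $\int_{K^*}^{\hat x_{\lambda^*}}p_{\lambda^*}>c$. Then (5.4) yields $F(x)<1/N$ w.e.p. for some $x>K^*$. This $x$ is a barrier, which is impossible. So the integral is at most $c$. Any $x\geq K^*$ with $\rho(x)=\lambda^*$ is a record, and $D(x)$ is bounded by this integral. ∎

## 6. The ancestral line and the proof of the maximum principle

The link to the ancestral type is the following consequence of the many-to-one formula.

**Lemma 6.1.** *For all $N$, $L$ and every $h:\mathbb X\to(0,\infty)$,*
$$\mathbb E[\bar w]\leq\mathbb E\Big[\frac{Mh(A)}{h(A)}+w(A)+n(A)\Big].$$

*Proof.* Let $\gamma_s:=Mh/h+w+n_s-\bar w_s$. For an individual $i$ alive at time $t$, let $x_i^t(s)$ be the type of its ancestor at time $s\leq t$. Since $q_{i\bullet}-q_{\bullet i}=w(x_i)-\bar w+n(x_i)$, the process
$$Z_t:=\sum_ih(x_i^t(t))\exp\Big(-\int_0^t\gamma_s(x_i^t(s))\,ds\Big)$$
has zero drift. It is bounded on compact time intervals, so $\mathbb E[Z_t]\leq N\max h$. One of the summands belongs to the line of the common ancestor. By Jensen's inequality and stationarity,
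$$\exp\big(-t\,\mathbb E[\gamma_0(A_0)]\big)\leq N\max h/\min h .$$
Letting $t\to\infty$ gives $\mathbb E[\gamma_0(A_0)]\geq0$. ∎

*Proof of Theorem 2.2.* The lower bound in (2.4) follows from Proposition 4.1 and (3.1). By (5.4) and the definition of $K^*$,
$$F(x)\to0\quad\text{in probability for every }x<\hat x_{\lambda^*}. \tag{6.1}$$
Hence $\limsup\mathbb E[\bar w]\leq\lambda^*\leq\Lambda(c)$, which proves (2.4). From now on, let $\Lambda$ be continuous at $c$. Then $\lambda^*=\Lambda(c)=\lim\mathbb E[\bar w]$.

(1) By (6.1), $\mathbb E[\mu((w-\lambda^*)^+)]\to0$. Together with $\mathbb E[\bar w]\to\lambda^*$, this gives $\mathbb E[\mu(|w-\lambda^*|)]\to0$. The claim follows because $w$ is strictly decreasing.

(2) Let $\pi$ be the stationary law of the mutation chain, and take $h:=\pi^{-1/2}$, the symmetrising function of [11]. By detailed balance,
$$\frac{Mh(x)}{h(x)}=\sqrt{u^+(x)u^-(x+1/L)}+\sqrt{u^-(x)u^+(x-1/L)}-u^+(x)-u^-(x)\leq-g(x)+o(1).$$
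Lemma 6.1 and (3.2) yield
$$\lambda^*\leq\mathbb E\big[w(A)-g(A)+b(1-F(A))\big]+o(1).$$
Let $Q$ be a weak limit point of the laws of $A$. By (1), $F(\hat x+\delta)\to1$ in probability for every $\delta>0$. We apply the portmanteau theorem to the upper semicontinuous function $w-g+b\mathbf 1_{[0,\hat x+\delta]}$, and then let $\delta\downarrow0$. This gives
$$\lambda^*\leq\int\big(w-g+b\mathbf 1_{[0,\hat x]}\big)\,dQ. \tag{6.2}$$

Since $A$ is the type of a living individual, $Q$ is supported by $[K^*,1]$. We have $\hat x\leq x_b$ because $\Lambda(c)\geq w(x_b)$. On $[K^*,\hat x]$, the integrand in (6.2) therefore equals $\rho$, which is at most $\lambda^*$. On $(\hat x,1]$, it is at most $w$, which is strictly less than $\lambda^*$. Hence $Q$ is concentrated on $\{x\geq K^*:\rho(x)=\lambda^*\}$. By Proposition 5.3, this set consists of maximisers in (2.3).

(3) By (2), $x^*\geq K^*$. The upper bound on $F(x^*+\delta)$ is trivial if $x^*=\hat x$, and follows from (5.4) otherwise.

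For the lower bound, (3.1) provides $\lambda_j\to\Lambda(c)$ with $x_{\lambda_j}>0$ and $D(x_{\lambda_j})<c$. Every limit point of $(x_{\lambda_j})$ is a maximiser in (2.3). So $x_{\lambda_j}\to x^*$ and $D(x_{\lambda_j})\to D(x^*)$. Applying Proposition 4.1 with $j$ large completes the proof. ∎

## 7. Proof of the jump of the mean fitness

*Proof of Proposition 2.5.* Since $g(x)=O((\nu_1-x)^2)$ near $\nu_1$, there is $x'\in(0,\nu_1)$ with
$$\lambda_0:=1-x'-g(x')>1-\nu_1 .$$
Let $\delta<x'$. Then $x_{\lambda_0}\in[x',\nu_1)$, and neither $x_{\lambda_0}$ nor $d_0:=D(x_{\lambda_0})>0$ depends on $\delta$. Every record with value $\lambda_0$ costs at least $d_0$. Thus $\Lambda(c)\neq\lambda_0$ for $c<d_0$. Moreover, $\Lambda(0)=1-\nu_1<\lambda_0$.

On the other hand, $\rho(0)=1+u\nu_0>1$. For a global maximiser $x$ of $\rho$, we therefore have $\hat x_{\rho(x)}<\delta$ and
$$D(x)\leq\int_0^\delta p^\circ(y)\,dy<d_0,$$
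provided $\delta$ is small. Hence $\Lambda(D(x))>1>\lambda_0$. So $\Lambda$ passes the level $\lambda_0$ on $[0,d_0)$ without attaining it, and must have a jump. By right-continuity, the jump occurs at some $c>0$. ∎
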